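# A short proof that the ratio-limit boundary of a relatively hyperbolic group is essentially minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On, Dussaule and Gekhtman proved that, for a spectrally non-degenerate symmetric random walk on a relatively hyperbolic group, the closure of the minimal Martin boundary at the spectral radius is the smallest closed invariant subset of the ratio-limit boundary. We deduce this from two short lemmas on positive harmonic functions, without any local limit theorem. The proof also removes the non-degeneracy hypothesis. The only estimate needed is the weak Ancona inequality, for which we include a complete proof.

## 1. Introduction

Throughout, $\Gamma$ is a non-elementary relatively hyperbolic group, and $\mu$ is a symmetric aperiodic probability measure whose finite support $S$ generates $\Gamma$. Put
$$P(x,y)=\mu(x^{-1}y),\qquad R^{-1}=\limsup_m P^m(e,e)^{1/m},\qquad Q=RP,\qquad G=\sum_{m\ge0}Q^m .$$
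As in [DDG], fix a non-principal ultrafilter $\omega$ on $\mathbb N$ and define
$$K(x,y)=\frac{G(x,y)}{G(e,y)},\qquad H(x,y)=\lim_{m\to\omega}\frac{P^m(x,y)}{P^m(e,y)} .$$
Thus $H$ is the ordinary limit whenever that exists.

The *$R$-Martin boundary* $\partial_M\Gamma$ is the boundary of the smallest compactification of $\Gamma$ to which all the functions $K(x,\cdot)$ extend continuously. The *ratio-limit boundary* $\partial_\rho\Gamma$ is defined in the same way from $H$. Their metrics are
$$d_M(\xi,\xi')=\sum_x\frac{|K(x,\xi)-K(x,\xi')|}{2^{\phi(x)}C_x},\qquad d_\rho(\zeta,\zeta')=\sum_x\frac{|H(x,\zeta)-H(x,\zeta')|}{2^{\phi(x)}D_x},$$
where $\phi$ enumerates $\Gamma$, and $C_x$, $D_x$ are chosen upper bounds for $K(x,\cdot)$, $H(x,\cdot)$.

Call $u$ *harmonic* if $Qu=u$ and *superharmonic* if $Qu\le u$. Let $\mathcal H$ be the set of positive harmonic functions with $u(e)=1$, with the topology of pointwise convergence. The group acts on $\mathcal H$ by
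$$(g\cdot u)(x)=\frac{u(g^{-1}x)}{u(g^{-1})}.$$
A function $h\in\mathcal H$ is *minimal* if it is the only element of $\mathcal H$ bounded by a multiple of $h$. The minimal Martin boundary $\partial^m_M\Gamma$ consists of the points $\xi$ for which $K(\cdot,\xi)$ is minimal.

**Theorem.**

1. *The closure $\mathcal M$ of the set of minimal functions is the smallest nonempty closed invariant subset of $\mathcal H$.*
2. *There is an equivariant embedding $\iota:\overline{\partial_M^m\Gamma}\to\partial_\rho\Gamma$ with $H(\cdot,\iota\xi)=K(\cdot,\xi)$. Its image is the unique smallest nonempty closed invariant subset of $\partial_\rho\Gamma$.*
3. *The map $\iota$ is isometric when $C_x=D_x$, and bi-Lipschitz when $C_x$ and $D_x$ are uniformly comparable.*

Comparability of the weights is a normalization left implicit in [DDG]. Section 5 shows that it holds for the optimal bounds, and that some such normalization is necessary.

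### Previous results

The ratio-limit boundary was introduced by Dor-On [DO]. Woess [W2] identified it with the Gromov boundary when $\Gamma$ is hyperbolic. For *spectrally non-degenerate* $\mu$, parts 2 and 3 are the main theorem of Dor-On, Dussaule and Gekhtman [DDG, Theorem 6.4 and Corollary 6.2]. They also treat certain degenerate walks on $\mathbb Z^5*\mathbb Z$, and ask how far the hypothesis can be relaxed. Later work [DGP] relates ratio limits to the space-time Martin boundary. I know of no other proof of their theorem.

The proof in [DDG] shows that $H(x,y)/K(x,y)\to1$ as $y$ tends to a conical point. This uses Dussaule's Green function asymptotics and local limit theorem [Du], together with the weak and strong Ancona inequalities of [DG]. The proof then uses the description of the Martin boundary over conical points, Patterson–Sullivan measures, and strong proximality.

### What is new

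We never compute $H$. We use only that $\partial_\rho\Gamma$ is a nonempty closed invariant subset of $\mathcal H$. The key observation is that *any two such subsets intersect*, by the definition of $R$ (Lemma 1). The weak Ancona inequality then shows that the orbit closure of any Martin boundary point contains every minimal function (Lemma 2).

These two lemmas prove the theorem, with no assumption on spectral degeneracy. Of the tools just listed, only the weak Ancona inequality remains. A reader who accepts it from [DG], as [DDG] does, can stop after Section 3. We prove it in Section 4, so that the argument depends only on the following facts.

* **(F1)** $G$ is finite because $\Gamma$ is non-amenable [W1, Theorem 7.8]. The operator $Q$ has norm $1$ on $\ell^2(\Gamma)$ because $\mu$ is symmetric [Ke].
* **(F2)** $P^{m+1}(x,y)/P^m(x,y)\to R^{-1}$ for all $x,y$ [Gerl].
* **(F3)** Minimal functions exist, and each is $K(\cdot,\xi)$ for some $\xi\in\partial_M\Gamma$ [W1, §24].
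* **(F4)** For some $\lambda\in(0,1)$, the Floyd boundary of $\Gamma$ defined in Section 2 maps equivariantly to the Bowditch boundary [Ge, Map Theorem].

The first three are classical facts about random walks. The fourth is purely geometric.

## 2. Preliminaries

Let $|\cdot|$ be word length with respect to $S$, let $B_n=\{x:|x|\le n\}$, and let $c=\min_S\mu$.

**Paths.** The *weight* of a path $(z_0,\dots,z_k)$ is $\prod_i Q(z_{i-1},z_i)$. Thus $G(x,y)$ is the total weight of the paths from $x$ to $y$. The kernel $G$ is symmetric and left invariant, and $G(\cdot,y)$ is superharmonic.

Let $u>0$ be superharmonic. Then $u(x)\ge c^{|x^{-1}y|}u(y)$. In particular, $\mathcal H$ is compact and $G(x,e)\ge c^{|x|}$.

For $y\in Y\subset\Gamma$, let $F_Y(x,y)$ be the total weight of the paths from $x$ to $y$ that meet $Y$ only at their last vertex. Iterating $u\ge Qu$ outside $Y$ gives
$$\sum_{y\in Y}F_Y(x,y)\,u(y)\le u(x).\tag{1}$$
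Since $G(x,y)=F_{\{y\}}(x,y)\,G(e,e)$, it follows that
$$G(x,y)\,u(y)\le G(e,e)\,u(x).\tag{2}$$
Taking $u=G(\cdot,x)$ gives $G(x,y)\le G(e,e)$.

**Both boundaries lie in $\mathcal H$.** The function $K(\cdot,y)$ is harmonic away from $y$. By (F2) and $P^{m+1}=PP^m$, the function $H(\cdot,y)$ belongs to $\mathcal H$. Since $S$ is finite, the harmonicity equation passes to pointwise limits.

Hence $\xi\mapsto K(\cdot,\xi)$ and $\zeta\mapsto H(\cdot,\zeta)$ map the two boundaries into $\mathcal H$. These maps are continuous and injective by the definition of the compactifications. They are equivariant because
$$K(\cdot,gy)=g\cdot K(\cdot,y),\qquad H(\cdot,gy)=g\cdot H(\cdot,y).$$
From now on we regard $\partial_M\Gamma$ and $\partial_\rho\Gamma$ as nonempty closed invariant subsets of $\mathcal H$. By (F3), $\overline{\partial_M^m\Gamma}=\mathcal M$.

**The Floyd metric.** Give each edge $\{z,z'\}$ of the Cayley graph the length $\lambda^{\min(|z|,|z'|)}$, with $\lambda$ as in (F4). Let $\delta$ be the resulting path metric on $\Gamma$. The completion $\overline\Gamma$ is compact, and $\overline\Gamma\setminus\Gamma$ is the Floyd boundary. Left translations are bi-Lipschitz, so they extend to $\overline\Gamma$.

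An edge at $z$ has length at most $\lambda^{|z|-1}$. In particular, $\delta(y,yx)\to0$ as $y\to\infty$ with $x$ fixed. A non-elementary group fixes no point of its Bowditch boundary, so (F4) gives:
$$\text{no point of }\overline\Gamma\text{ is fixed by all of }\Gamma.\tag{3}$$

**Proposition (weak Ancona inequality [DG]).** *For each $\varepsilon>0$ there is a constant $A_\varepsilon$ such that*
$$G(x,y)\le A_\varepsilon\, G(x,e)\,G(e,y)\qquad\text{whenever }\delta(x,y)\ge\varepsilon .$$

## 3. Proof of the theorem

The first lemma uses no geometry. It rests on the classical fact that the geometric mean of two positive harmonic functions is superharmonic, familiar from the construction of Hardy weights (see [DFP]).

**Lemma 1.** *For any $u,v\in\mathcal H$ there are $g_n\in\Gamma$ such that $g_n\cdot u$ and $g_n\cdot v$ converge to the same limit. In particular, any two nonempty closed invariant subsets of $\mathcal H$ intersect.*

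*Proof.* Put $w=\sqrt{uv}$ and fix $k\ge1$. Since $g\cdot u$ and $g\cdot v$ are harmonic and equal $1$ at $e$, expanding the square gives
$$\Delta_k(g):=\frac12\sum_z Q^k(e,z)\Big(\sqrt{(g\cdot u)(z)}-\sqrt{(g\cdot v)(z)}\Big)^2=1-\frac{Q^kw(g^{-1})}{w(g^{-1})}.$$
Suppose that $\Delta_k\ge\varepsilon>0$ on $\Gamma$. Then $Q^kw\le(1-\varepsilon)w$, so for every $m$,
$$Q^m(e,e)^k\le Q^{km}(e,e)\le Q^{km}w(e)\le(1-\varepsilon)^m .$$
This contradicts $\limsup_m Q^m(e,e)^{1/m}=1$. Hence $\inf_g\Delta_k(g)=0$ for every $k$.

Given $n$, aperiodicity provides a $k$ with $Q^k(e,\cdot)>0$ on $B_n$. So there is $g_n$ with $|\sqrt{g_n\cdot u}-\sqrt{g_n\cdot v}|<1/n$ on $B_n$. Now pass to a convergent subsequence. ∎

The second lemma captures a minimal function by domination, an idea also used in [GGPY] and [DDG, §3].

**Lemma 2.** *The orbit closure of any $v\in\partial_M\Gamma$ contains every minimal function $h$.*

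*Proof.* Write $v=\lim_m K(\cdot,y_m)$ and, by (F3), $h=\lim_n K(\cdot,g_n)$ with $g_n\to\infty$. After passing to subsequences, $y_m\to p$ and $g_n^{-1}\to q$ in $\overline\Gamma$. By (3), replacing $(v,y_m,p)$ with a translate $(a\cdot v,ay_m,ap)$, we may assume $p\ne q$. Put $\varepsilon=\delta(p,q)/2$.

Fix $x$. Since $g_n^{-1}x\to q$, we have $\delta(g_n^{-1}x,y_m)\ge\varepsilon$ for all large $n$ and $m$. Apply the Proposition to this pair, divide by $G(e,y_m)$, and let $m\to\infty$. For large $n$ this gives
$$v(g_n^{-1}x)\le A_\varepsilon\, G(g_n^{-1}x,e)=A_\varepsilon\, G(x,g_n).$$
On the other hand, (2) gives
$$v(g_n^{-1})\ge \frac{G(g_n^{-1},e)}{G(e,e)}=\frac{G(e,g_n)}{G(e,e)}.$$
Dividing, $(g_n\cdot v)(x)\le A_\varepsilon G(e,e)\,K(x,g_n)$ for all large $n$, with a constant independent of $x$. Every cluster point of $(g_n\cdot v)$ in $\mathcal H$ is therefore bounded by a multiple of $h$, and so equals $h$. ∎

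**Proof of the Theorem.** The action preserves minimality, so $\mathcal M$ is a nonempty closed invariant set. Let $X\subset\mathcal H$ be any such set. By Lemma 1 it meets $\partial_M\Gamma$. By Lemma 2 it then contains every minimal function, so $\mathcal M\subset X$. This proves part 1.

Taking $X=\partial_\rho\Gamma$ gives $\overline{\partial^m_M\Gamma}=\mathcal M\subset\partial_\rho\Gamma$. Let $\iota$ be this inclusion. Part 2 now follows from part 1. On $\mathcal M$, the series defining $d_M$ and $d_\rho$ have the same numerators, which proves part 3. ∎

## 4. Proof of the weak Ancona inequality

This section streamlines known arguments. Step 1 contains Karlsson's lemma [Ka]. The sphere estimate and the random barriers in Steps 2 and 3 come from Gouëzel–Lalley [GL] and Gouëzel [Go], and were adapted to Floyd metrics in [DG]. Step 4 is a form of Ancona's iteration; compare [GGPY].

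The constants $b$ and $C$ depend only on $\Gamma,\mu,\lambda$, and $C$ may change from line to line.

### Step 1. Counting

*For all $g\in\Gamma$, $n\ge0$ and $0<\eta\le1$,*
$$\#\{z:\ |z|=n,\ \delta(z,zg)\ge\eta\}\le C\eta^{-b}.\tag{4}$$

Fix a word geodesic $e=\gamma_0,\dots,\gamma_{|g|}=g$. Given such a $z$, choose $j$ minimizing $r=|z\gamma_j|$. For every $i$,
$$|z\gamma_i|\ge\max(r,\,|i-j|-r)\ge \frac r2+\frac{|i-j|}4 .$$
Summing edge lengths along $z\gamma$ gives $\eta\le C\lambda^{r/2}$. Hence $r\le r_0:=C(1+\log(1/\eta))$.

The triangle inequality gives $|j-n|\le r_0$. Moreover, $z$ is determined by $j$ and the point $z\gamma_j\in B_{r_0}$. So there are at most $(2r_0+1)|B_{r_0}|\le C\eta^{-b}$ possibilities.

### Step 2. Spheres

*For all $n$,*
$$\sum_{|z|=n}G(z,e)^2\le C.\tag{5}$$

By (3), the open sets $\{(p,q):\delta(p,aq)>\eta\}$, for $a\in\Gamma$ and $0<\eta\le1$, cover the compact space $\overline\Gamma\times\overline\Gamma$. So there are a finite set $L\subset\Gamma$ and $\eta_0\in(0,1]$ such that, for all $z,w\in\Gamma$, we can choose $a=a(z,w)\in L$ with $\delta(z,aw)\ge\eta_0$.

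Consider the map $(z,w)\mapsto g=z^{-1}aw$ on the pairs with $|z|=n$. It is at most $C$-to-one. Indeed, given $g$, there are boundedly many choices of $z$ by (4), and then at most $|L|$ choices of $w$.

For $\frac12\le t<1$ let $G_t=\sum_m t^mQ^m$. Concatenate a path from $z$ stopped at its first visit to $e$, a fixed geodesic from $e$ to $a$, and the $a$-translate of a path from $e$ to $w$. This gives
$$G_t(e,g)=G_t(z,aw)\ge\frac{G_t(z,e)}{G(e,e)}\,(c/2)^{|a|}\,G_t(e,w).$$
Squaring and summing,
$$\sum_{|z|=n}G_t(z,e)^2\ \sum_wG_t(e,w)^2\le C\sum_gG_t(e,g)^2 .$$
The sum on the right is finite, since $\|tQ\|<1$. Cancel it and let $t\uparrow1$ to obtain (5).

### Step 3. Long excursions have superexponentially small weight

Let $W_n(x,y)$ be the total weight of the paths from $x$ to $y$ that stay in $\{z:|z|\ge n\}$. With the convention $\max\emptyset=0$, put
$$\beta_n=\max\{W_n(x,y):\ x,y\in B_{2n},\ \delta(x,y)\ge1/n\}.$$
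*We claim that $\beta_n^{1/n}\to0$.*

Fix $N\ge1$, put $\eta=1/((3N+1)n)$, and take $n$ so large that $\lambda^{n-1}\le\eta$. Define the kernel
$$T(z,w)=\begin{cases}\lambda^{(|z|+|w|)/2}\,G(z,w)&\text{if }|z|,|w|\ge n\text{ and }\delta(z,w)\ge\eta,\\ 0&\text{otherwise.}\end{cases}$$
On its support, $|z|+|w|\ge n+|z|/4+|z^{-1}w|/4$. Group the pairs $(z,w)$ according to $k=|z|$ and $g=z^{-1}w$. By (4) and (5), the norm of $T$ on $\ell^2(\Gamma)$ satisfies
$$\|T\|^2\le\sum_{z,w}T(z,w)^2\le C\eta^{-b}\lambda^n\sum_k\lambda^{k/4}\sum_g\lambda^{|g|/4}G(e,g)^2\le C\eta^{-b}\lambda^n.\tag{6}$$

Let $x,y$ be as in the definition of $\beta_n$. We may assume $|x|,|y|\ge n$, since otherwise $W_n(x,y)=0$. Put $f=\delta(x,\cdot)$, so that $f(x)=0$ and $f(y)\ge(3N+1)\eta$. For $1\le i\le N$, choose $s_i$ independently and uniformly in $[(3i-2)\eta,(3i-1)\eta]$, and set
$$Z_i=\{z:\ |z|\ge n,\ \ s_i\le f(z)\le s_i+\lambda^{|z|-1}\}.$$
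On a path counted by $W_n(x,y)$, the first vertex with $f\ge s_i$ lies in $Z_i$. These vertices occur in the order of $i$, so
$$W_n(x,y)\le\sum_{z_1\in Z_1,\dots,z_N\in Z_N}G(x,z_1)G(z_1,z_2)\cdots G(z_N,y).$$

Since $f(Z_i)\subset[(3i-2)\eta,3i\eta]$, consecutive points of $x,z_1,\dots,z_N,y$ are at $\delta$-distance at least $\eta$. A given point $z$ belongs to $Z_i$ with probability at most $\lambda^{|z|-1}/\eta$. Taking expectations and using (6),
$$W_n(x,y)\le(\lambda\eta)^{-N}\lambda^{-(|x|+|y|)/2}\,T^{N+1}(x,y)\le(\lambda\eta)^{-N}\lambda^{-2n}\big(C\eta^{-b}\lambda^n\big)^{(N+1)/2}.$$
As $1/\eta$ is linear in $n$, we get $\limsup_n\beta_n^{1/n}\le\lambda^{(N-3)/2}$. Letting $N\to\infty$ proves the claim.

### Step 4. Doubling the radius

Fix $\varepsilon>0$ and put
$$m_n=\max\Big\{\frac{G(x,y)}{G(x,e)G(y,e)}:\ x,y\in B_n,\ \delta(x,y)\ge\varepsilon-\frac4n\Big\}.$$
Let $n\ge3/\varepsilon$, and let $x,y\in B_{2n}$ satisfy $\delta(x,y)\ge\varepsilon-2/n$. In particular, $\delta(x,y)\ge1/n$.

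Call a path from $x$ to $y$ *good* if it meets $B_n$ and its first and last vertices $x',y'$ in $B_n$ satisfy $\delta(x,x')<1/n$ and $\delta(y,y')<1/n$. In that case $\delta(x',y')\ge\varepsilon-4/n$. By symmetry and (1), the good paths have total weight at most
$$\sum_{x',y'\in B_n}F_{B_n}(x,x')\cdot m_n\,G(x',e)G(y',e)\cdot F_{B_n}(y,y')\le m_n\,G(x,e)G(y,e).$$

The paths that miss $B_n$ have total weight at most $\beta_n$. If $\delta(x,x')\ge1/n$, then
$$F_{B_n}(x,x')\le W_n(x,x')\le\beta_n.$$
Since $G(x',y)\le G(e,e)$, the paths with $\delta(x,x')\ge1/n$ have total weight at most $|B_n|\,G(e,e)\,\beta_n$. The same bound holds for those with $\delta(y,y')\ge1/n$.

Finally, $G(x,e)G(y,e)\ge c^{4n}$. Therefore
$$m_{2n}\le m_n+3\,G(e,e)\,|B_n|\,c^{-4n}\beta_n .$$
The error terms are summable by Step 3, so $A_\varepsilon:=\sup_k m_{2^k}$ is finite. Every pair with $\delta(x,y)\ge\varepsilon$ lies in some $B_{2^k}$. This proves the Proposition. ∎

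## 5. The weights in the metrics

One can always take $C_x=D_x=c^{-|x|}$, and then $\iota$ is an isometry. We add two remarks on other choices.

**The optimal bounds are comparable.** Let $C_x=\sup_yK(x,y)$ and $D_x=\sup_yH(x,y)$. By (2), both are at most $G(e,e)/G(e,x)$. Since $\mathcal M$ lies in both boundaries, both are at least $\sup_{v\in\mathcal M}v(x)$.

As in Lemma 2, fix $v_1,v_2\in\mathcal M$ that are limits of Martin kernels along sequences with distinct Floyd limits $p_1,p_2$. Put $\varepsilon=\delta(p_1,p_2)/3$. For each $x$ there is an $i$ with $\delta(x^{-1},p_i)>\varepsilon$, and the Proposition gives
$$(x\cdot v_i)(x)=\frac1{v_i(x^{-1})}\ge\frac1{A_\varepsilon\, G(e,x)}.$$
So $C_x$ and $D_x$ are both comparable to $1/G(e,x)$, and $\iota$ is bi-Lipschitz for this choice.

**Some normalization is necessary.** First, $\iota$ is the only continuous equivariant map $j:\mathcal M\to\partial_\rho\Gamma$. Indeed, Lemma 1 applied to $u$ and $j(u)$ produces a fixed point of $j$. The fixed set is closed and invariant, so it is all of $\mathcal M$.

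Now consider lazy simple random walk on a free group. Here $K(x,\xi)$ depends only on $x$ and the first $|x|$ letters of $\xi$. If $D_x=2^{|x|}C_x$, then $d_\rho(\iota\xi,\iota\xi')\le2^{-n}d_M(\xi,\xi')$ whenever $\xi$ and $\xi'$ share their first $n$ letters. So no equivariant map is bi-Lipschitz for these weights.
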